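\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbD}{\mathbb D}
\newcommand{\mfU}{\mathfrak U}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\STEP}[1]{\par\medskip\noindent\underline{\em #1}}

\begin{document}

\title{Similarity profiles for diffusion systems\\ beyond monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
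We construct similarity profiles for $\dot u=(A(u))_{xx}$ that connect two
arbitrary states at $x=\pm\infty$. Instead of monotonicity and Lipschitz
continuity of $A$ we use a convex entropy, and no growth condition on $A$ is
needed. For monotone $A$, continuity alone gives existence and uniqueness. The
theory yields nonnegative profiles for all mass-action networks with detailed
balance and all positive diffusion constants. Two counterexamples show that
parabolicity by itself does not imply existence.
\end{abstract}

\section{Introduction}

When two different states are imposed at the two ends of the real line, their
diffusive mixing is described by a similarity profile. We study such profiles for
the system
\[
 \dot u=\big(A(u)\big)_{xx}\quad\text{for } t>0,\ x\in\R,\qquad u(t,\pm\infty)=U_\pm\in\R^m .
\]
The ansatz $u(t,x)=U(y)$ with $y=x/\sqrt{t+1}$ leads to the \emph{profile equation}
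\begin{equation}\label{eq:profile}
 \big(A(U)\big)''+\frac y2\,U'=0\quad\text{on }\R,\qquad U(\pm\infty)=U_\pm .
\end{equation}

The case $m=1$ is classical, see \cite{Sha,vDP}, and see \cite{Pan} for degenerate
equations with discontinuous coefficients. Gallay and Mielke \cite{GM} solved it
with monotone operators. Their method was carried over to systems by Mielke and
Schindler \cite[Thm.\,2.2]{MS}, who prove existence and uniqueness for all $U_\pm$
if $A\in C^1(\R^m;\R^m)$ is globally Lipschitz and satisfies
\begin{equation}\label{eq:MS}
 \xi\cdot\D A(u)\xi\ge\delta\,|\D A(u)\xi|^2\quad\text{for all }u,\xi\in\R^m
 \text{ and some }\delta>0 .
\end{equation}
To our knowledge this is the most general result so far for systems and large
data. Condition \eqref{eq:MS} forces $A$ to be monotone. Already for the reaction
$X_1+X_2\rightleftharpoons X_3$ this restricts the diffusion constants, and the
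resulting concentrations are known to be nonnegative only for small $|U_+-U_-|$,
see \cite[Sec.\,5.5]{MS}.

Our main result is Theorem \ref{th:main} in Section \ref{se:entropy}. There $A$ is
merely continuous on an open convex set $\mfU$, and monotonicity is replaced by
\[
 \big(A(u)-A(\tilde u)\big)\cdot\big(\D h(u)-\D h(\tilde u)\big)\ge0
\]
for a strictly convex entropy $h$ with $\D h(\mfU)=\R^m$. If $A$ is not injective,
we also ask for convex level sets or for Onsager symmetry. Then any two states in
$\mfU$ are connected by a profile with values in $\mfU$. Entropies of this kind
and the associated dual variables come from the theory of cross-diffusion systems
on bounded domains \cite{Jun,DLMT,LM}. The use of a priori bounds and a topological
argument for self-similar solutions is familiar from Dafermos' work \cite{Daf} on
hyperbolic Riemann problems. The two new ingredients are an a priori estimate that
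needs no growth condition and an argument that keeps the profile away from
$\partial\mfU$.

In Section \ref{se:monotone} we return to monotone $A$ and remove differentiability,
the Lipschitz bound, and \eqref{eq:MS}. Theorem \ref{th:monotone} gives existence
and uniqueness for every continuous monotone map, and it also covers maximal
monotone graphs. The flux obeys the universal bound
\[
 \big|(A(U))'\big|^2\le\tfrac23\,|U_+-U_-|\,|A(U_+)-A(U_-)| .
\]

Section \ref{se:reaction} treats diffusion under the constraint of chemical
equilibrium. We obtain nonnegative profiles for every mass-action network with
detailed balance and all positive diffusion constants, including limits in which
some species are absent. This answers the question posed at the end of
\cite[Sec.\,5.5]{MS} and in \cite[Sec.\,4.4]{MS2}.

One might hope that parabolicity is all that is needed. Section \ref{se:counter}
shows that this is false for every $m\ge2$. For $m\ge3$ existence can fail even if
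$A$ is analytic, globally Lipschitz, and uniformly parabolic. Our example for $m=2$
also shows that the assumption $\D h(\mfU)=\R^m$ cannot be dropped.

\section{Profiles for systems with an entropy}\label{se:entropy}

We use a weak notion of solution that also makes sense for set-valued $A$. Set
$\ol u(y)=U_\pm$ for $\pm y>0$. A function $U\in L^1_\loc(\R;\R^m)$ is a
\emph{profile} connecting $U_-$ and $U_+$ if there is $a\in C^0(\R;\R^m)$ with
\begin{subequations}\label{eq:weak}
\begin{align}
 \label{eq:weak.a}
 &a(y)\in A(U(y))\ \text{ a.e.},\qquad a''+\tfrac y2\,U'=0\ \text{ in the sense of distributions},\\
 \label{eq:weak.b}
 &\frac1y\int_0^yU\dd\eta\to U_\pm\quad\text{and}\quad \frac{a(y)}y\to0\qquad\text{for }y\to\pm\infty .
\end{align}
\end{subequations}
Uniqueness and nonexistence will be proved in this large class, while the profiles
we construct attain their limits pointwise.

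We introduce the flux $q=a'$ and the functions $w=2q+yU$, $W=a+\frac y2w$,
$v=w-y\ol u$, and $V=W-\frac{y^2}2\ol u$. The differential equation is equivalent to
$w'=U$, and it gives
\begin{equation}\label{eq:pot}
 W'=w,\quad V'=v,\quad v'=U-\ol u,\quad 2q=w-yU=v-yv',\quad a=V-\tfrac y2\,v .
\end{equation}
In particular, $(V/y^2)'=-2a/y^3$. Since $V/y^2\to0$ by \eqref{eq:weak.b}, we have
$V(y)=2y^2\int_y^{\pm\infty}a(\eta)\eta^{-3}\dd\eta$ for $\pm y>0$. With
$v=2(V-a)/y$ we conclude that every profile satisfies
\begin{equation}\label{eq:tail}
 \frac{V(y)}y\to0\ \text{ and }\ v(y)\to0\ \text{ for }|y|\to\infty,\qquad
 |v(y)|\le\frac4{|y|}\sup_{\eta/y\ge1}|a(\eta)| .
\end{equation}
For Lipschitz continuous $A$, the solutions $U=\ol u+\tilde v'$ with
$\tilde v\in H^1(\R;\R^m)$ considered in \cite{MS} are profiles. Indeed,
\eqref{eq:pot} gives $v=\tilde v+c$ and $a=\frac y2c+o(|y|)$ for some $c\in\R^m$, and
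$a-A(\ol u)\in L^2$ forces $c=0$.

For a differentiable convex function $f$ we write
$f(x|z)=f(x)-f(z)-\D f(z)\cdot(x-z)\ge0$.

\begin{theorem}[Existence of profiles]\label{th:main}
Let $\mfU\subset\R^m$ be open and convex, and let $h\in C^1(\mfU)$ and
$A\in C^0(\mfU;\R^m)$ satisfy
\begin{subequations}\label{eq:H}
\begin{align}
 \label{eq:H.a}&h\text{ is strictly convex and }\D h(\mfU)=\R^m,\\
 \label{eq:H.b}&\big(A(u)-A(\tilde u)\big)\cdot\big(\D h(u)-\D h(\tilde u)\big)\ge0
   \quad\text{for all }u,\tilde u\in\mfU,\\
 \label{eq:H.c}&\text{all level sets $A^{-1}(b)$ are convex, or $A\circ(\D h)^{-1}$ is a gradient.}
\end{align}
\end{subequations}
Then any two states $U_-,U_+\in\mfU$ are connected by a profile $U$ with the
following properties. For each $r>0$ the set $\{U(y):|y|\ge r\}$ is relatively
compact in $\mfU$, we have $U(y)\to U_\pm$ for $y\to\pm\infty$, and
\begin{equation}\label{eq:entropy}
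 \int_\R h(U|\ol u)\dd y\le v(0)\cdot\big(\D h(U_+)-\D h(U_-)\big).
\end{equation}
\end{theorem}

We first comment on the assumptions. By \eqref{eq:H.a} and invariance of domain,
$\D h:\mfU\to\R^m$ is a homeomorphism. Its inverse is $\D\Phi$, where the Legendre
transform $\Phi=h^*\in C^1(\R^m)$ is strictly convex. Condition \eqref{eq:H.b} says that
\[
 B:=A\circ\D\Phi:\R^m\to\R^m\quad\text{is monotone.}
\]
For $A\in C^1$ and $h\in C^2$ with $\D^2h>0$, this is the usual condition
$\xi\cdot\D^2h(u)\D A(u)\xi\ge0$. The level sets of a continuous monotone map on $\R^m$ are
convex. Hence \eqref{eq:H.c} is automatic if $h$ is quadratic. It is also automatic if
$\D A$ is everywhere invertible, because the level sets of $B$ are then convex and
discrete, so that $A$ is injective.

\begin{proof}
We write $U=\D\Phi(\mu)$ and $a=B(\mu)$, and we fix $\mu_\pm=\D h(U_\pm)$ and
$\ol\mu(y)=\mu_\pm$ for $\pm y>0$. A pair $(\Phi,B)$ is called \emph{regular} if both
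functions are smooth, $\D^2\Phi$ and $\D B$ are bounded, and $\D^2\Phi$ and
$\D B+\D B^\top$ are uniformly positive definite. Steps 1 to 4 deal with regular
pairs, for which $\ol u$ stands for $\D\Phi(\ol\mu)$. We then have to solve
\begin{equation}\label{eq:ode}
 \D B(\mu)\mu'=q=\tfrac12\big(w-y\,\D\Phi(\mu)\big),\qquad w'=\D\Phi(\mu),
\end{equation}
with $\mu(\pm\infty)=\mu_\pm$. The symmetry $(y,w)\mapsto(-y,-w)$ transfers all
arguments from $y>0$ to $y<0$.

\STEP{Step 1. The initial-value problem:}
System \eqref{eq:ode} has linear growth, so all its solutions are global. For $y>0$
let $z=w/y=U+2q/y$, which satisfies $z'=(U-z)/y$. The function
\[
 \Lambda=\Phi^*(z)+\Phi(\mu)-z\cdot\mu=\Phi^*(z|U)
\]
is comparable to $|q|^2/y^2$. Using $\mu=\D\Phi^*(U)$ and the monotonicity of
$\D\Phi^*$, we find
\[
 \Lambda'=\frac1y\big(\D\Phi^*(z)-\mu\big)\cdot(U-z)+(U-z)\cdot\mu'
 \le-\frac2y\,q\cdot\mu'\le-c\,y\,\Lambda ,
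\]
where $c>0$ depends only on the bounds for $\D^2\Phi$ and $\D B$. Thus $q$ and $\mu'$
decay like a Gaussian, locally uniformly in the initial values. In particular, the
limits $\mu(\pm\infty)$ exist.

\STEP{Step 2. The entropy identity:}
Consider a solution with $\mu(\pm\infty)=\mu_\pm$. For $y\ne0$ we set
\[
 G=y\,\Phi(\mu|\ol\mu)-v\cdot(\mu-\ol\mu)=y\big(\Phi(\mu)-\Phi(\ol\mu)\big)-w\cdot(\mu-\ol\mu).
\]
Then $G(\pm\infty)=0$ and $G'=-\Phi(\ol\mu|\mu)-2q\cdot\mu'$, where $q\cdot\mu'\ge0$.
Integration over both half-lines gives
\begin{equation}\label{eq:E}
 E:=\int_\R\big(\Phi(\ol\mu|\mu)+2q\cdot\mu'\big)\dd y=v(0)\cdot(\mu_+-\mu_-)
 \qquad\text{and}\qquad|G|\le E .
\end{equation}
We also note that $\Phi(\ol\mu+\zeta|\mu)\ge0$ can be rewritten as
\begin{equation}\label{eq:young}
 \zeta\cdot(U-\ol u)-\Phi(\ol\mu+\zeta|\ol\mu)\le\Phi(\ol\mu|\mu)\qquad\text{for all }\zeta\in\R^m .
\end{equation}

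\STEP{Step 3. A priori estimates:}
Let $\mathcal F$ be a family of regular pairs such that $\Phi$, $\D\Phi$, and $B$ are
uniformly bounded on each bounded set, and such that
$\Phi(\mu_\pm+\zeta|\mu_\pm)\ge\kappa>0$ for $|\zeta|=1$. We claim that there is
$K=K(\mathcal F,\mu_-,\mu_+)$ such that all solutions with $\mu(\pm\infty)=\mu_\pm$ satisfy
\begin{equation}\label{eq:apriori}
\begin{aligned}
 &E+\|v\|_{L^\infty}+|a(0)|\le K,\\
 &|\mu(y)|\le K\quad\text{and}\quad|v(y)|+\Phi\big(\mu(y)|\ol\mu(y)\big)\le K/|y|\qquad\text{for }|y|\ge K .
\end{aligned}
\end{equation}
Let $N_R$ be a uniform bound for $\Phi(\mu_\pm+\zeta|\mu_\pm)$ on $|\zeta|\le R$. By
\eqref{eq:young}, every measurable $I\subset\R$ satisfies
\begin{equation}\label{eq:equi}
 \int_I|U-\ol u|\dd y\le\frac1R\big(E+N_R|I|\big)\qquad\text{for all }R>0 .
\end{equation}

The point is to show that the width of the profile is sublinear in $E$. Given
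$\theta>0$, let $M_\theta$ be a uniform bound for $|B|$ on the closed balls of radius
$R_\theta=2+2/(\kappa\theta)$ around $\mu_\pm$. Fix $L_\theta>(8M_\theta/\kappa)^{1/2}$
and put $y_*=\theta E+L_\theta$. Let $y_1\ge y_*$ be the smallest number such that
$|v(y)|\le\kappa y/2$ for all $y\ge y_1$. Convexity gives
$\Phi(\mu|\mu_+)\ge\kappa(|\mu-\mu_+|-1)$. Hence, for $y\ge y_1$,
\[
 \kappa y\big(\tfrac12|\mu(y)-\mu_+|-1\big)\le G(y)\le E\le y/\theta ,
\]
that is, $|\mu(y)-\mu_+|\le R_\theta$. Now \eqref{eq:tail} yields
$|v(y)|\le4M_\theta/y<\kappa y/2$ for $y\ge y_1$. As the last inequality is strict at
$y_1$, we must have $y_1=y_*$. With \eqref{eq:equi} for $I=[0,y_*]$ we obtain
\[
 |v(0)|\le\frac\kappa2\,y_*+\frac1R\big(E+N_Ry_*\big)
 =\frac ER+\Big(\frac\kappa2+\frac{N_R}R\Big)\big(\theta E+L_\theta\big).
\]
Recall that $E\le|\mu_+-\mu_-|\,|v(0)|$. Choosing first $R$ large and then $\theta$
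small, we can absorb the terms containing $E$. This bounds $v(0)$, $E$, and $y_*$.
For $|y|\ge y_*$ the bounds on $\mu$ and $v$ were shown above, and $|G|\le E$ gives the
one on $\Phi(\mu|\ol\mu)$. On $[-y_*,y_*]$, \eqref{eq:equi} bounds $v$ in $L^\infty$
and $q$ in $L^1$, so $a(0)=a(y_*)-\int_0^{y_*}q\dd y$ is bounded too. This proves
\eqref{eq:apriori}.

\STEP{Step 4. Existence for regular pairs:}
For $t\in[0,1]$ let $\Phi_t=t\Phi+\frac{1-t}2|\cdot|^2$ and $B_t=tB+(1-t)\,\mathrm{id}$.
By Step 1, the associated shooting maps
\[
 S_t:\R^{2m}\to\R^{2m},\qquad\big(\mu(0),w(0)\big)\mapsto\big(\mu(-\infty),\mu(+\infty)\big),
\]
are jointly continuous. The sets $S_t^{-1}(\mu_-,\mu_+)$ are bounded uniformly in
$t$, because Step 3 controls $w(0)=v(0)$ and $B_t(\mu(0))=a(0)$. The map $S_0$ is the
linear isomorphism given by $\mu(\pm\infty)=\mu(0)\pm\frac{\sqrt\pi}2w(0)$. Hence the
Brouwer degree of $S_1$ at $(\mu_-,\mu_+)$ is nonzero on a large ball, and a solution
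exists.

\STEP{Step 5. Approximation:}
For a maximal monotone $T$ on $\R^m$, the Yosida approximation
$T_\lambda=(T^{-1}+\lambda\,\mathrm{id})^{-1}$ is monotone and $\frac1\lambda$-Lipschitz,
see \cite{Bre}. With a standard mollifier $\varrho_n$ supported in the ball of radius
$n^{-2}$ we define
\begin{equation}\label{eq:approx}
 T^{[n]}=\varrho_n*T_{1/n}+\tfrac1n\,\mathrm{id} .
\end{equation}
If $T$ is continuous on $\R^m$, then $T^{[n]}\to T$ locally uniformly. If $T$ is a
gradient, so is $T^{[n]}$.

Now let $(\Phi,B)$ be as in the theorem. Put $B_n=B^{[n]}$, and define $\Phi_n$ by
$\D\Phi_n=(\D\Phi)^{[n]}$ and $\Phi_n(0)=\Phi(0)$. These regular pairs form a family as
in Step 3, since $\Phi$ is strictly convex. Let $\mu_n$ be solutions from Step 4. By
\eqref{eq:equi} the functions $U_n$ are locally equi-integrable. Using
\eqref{eq:apriori} and $a_n=W_n-\frac y2w_n$, we pass to a subsequence with
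\[
 U_n\rightharpoonup U\ \text{ in }L^1_\loc,\qquad w_n\to w\ \text{ and }\ a_n\to a\ \text{ locally uniformly.}
\]
The relations $w'=U$ and $2a'=w-yU$ persist, and \eqref{eq:apriori} gives
\eqref{eq:weak.b}.

Let $M(y)$ be the set of accumulation points of $(\mu_n(y))_n$. On any interval where
the $\mu_n$ are uniformly bounded, $M(y)$ is nonempty and compact, and
\begin{equation}\label{eq:Mazur}
 B(M(y))=\{a(y)\}\ \text{ for all }y,\qquad U(y)\in\conv\D\Phi(M(y))\subset\mfU\ \text{ for a.e.\ }y .
\end{equation}
The second assertion follows from Mazur's lemma.

\STEP{Step 6. The profile stays away from $\partial\mfU$:}
Let $y_0\le K$ be the infimum of all $r>0$ for which the $\mu_n$ are uniformly bounded
on $[r,\infty[$. We show that $y_0=0$. Otherwise, along a subsequence, there are
$y_n\to y_0>0$ such that $\nu_n=\mu_n(y_n)$ satisfies $|\nu_n|\to\infty$ and
$\nu_n/|\nu_n|\to e$. For each $\xi\in\R^m$, monotonicity of $B_n$, convexity of
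$\Phi_n$, and $G_n(y_n)\le K$ give
\begin{gather*}
 \big(a_n(y_n)-B_n(\xi)\big)\cdot(\nu_n-\xi)\ge0,\\
 y_n\big(\Phi_n(\xi)+\D\Phi_n(\xi)\cdot(\nu_n-\xi)-\Phi_n(\mu_+)\big)-w_n(y_n)\cdot(\nu_n-\mu_+)\le K .
\end{gather*}
We divide by $|\nu_n|$ and let $n\to\infty$. With $z_0=w(y_0)/y_0$ we obtain
\[
 e\cdot\big(a(y_0)-b\big)\ge0\ \text{ for all }b\in B(\R^m),\qquad
 e\cdot(z_0-u)>0\ \text{ for all }u\in\mfU .
\]
The second inequality is strict because $\mfU$ is open. On the other hand, we have
$2a'(y)=\int_{y_0}^y(U-z_0)\dd\eta-y\,(U(y)-z_0)$, and therefore
\[
 e\cdot\big(a(2y_0)-a(y_0)\big)=\int_{y_0}^{2y_0}(\eta-y_0)\;e\cdot\big(z_0-U(\eta)\big)\dd\eta .
\]
Since \eqref{eq:Mazur} holds for $y>y_0$, the left-hand side is nonpositive and the
right-hand side is positive. This contradiction shows $y_0=0$.

Thus the $\mu_n$ are uniformly bounded on $\{|y|\ge r\}$ for every $r>0$. After
changing $U$ on a null set, \eqref{eq:Mazur} holds for all $y\ne0$, which gives the
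compactness assertion. By \eqref{eq:apriori} we have $\Phi(\cdot|\mu_\pm)\le K/|y|$ on
$M(y)$ for $\pm y\ge K$. Hence $M(y)$ shrinks to $\mu_\pm$, and $U(y)\to U_\pm$.

\STEP{Step 7. Identification of the limit:}
If the level sets of $A$ are convex, then \eqref{eq:Mazur} already gives $A(U)=a$.

In the other case we have $B=\D\Theta$ and $B_n=\D\Theta_n$ with convex
$\Theta_n\to\Theta$ locally uniformly. On a compact interval not containing $0$ we may
assume $\mu_n\overset*\rightharpoonup\mu$ in $L^\infty$. Then $\mu(y)\in\conv M(y)$, and
hence $B(\mu(y))=a(y)$, for a.e.\ $y$. The functions $g_n=\mu_n\cdot a_n-\Theta_n(\mu_n)$
have the uniformly bounded derivatives $\mu_n\cdot q_n$ and converge pointwise to
$g=\Theta^*\circ a$. From $g(\eta)-g(y)\ge\mu(y)\cdot(a(\eta)-a(y))$ we get
$g'=\mu\cdot q$ a.e. Thus $\mu_n\cdot q_n\overset*\rightharpoonup\mu\cdot q$, and
$yU_n=w_n-2q_n$ gives $\mu_n\cdot U_n\overset*\rightharpoonup\mu\cdot U$. We can now pass
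to the limit in $(U_n-\D\Phi_n(\xi))\cdot(\mu_n-\xi)\ge0$ for $\xi$ in a countable dense
set. Minty's argument yields $U=\D\Phi(\mu)$, and so $A(U)=B(\mu)=a$ a.e.

Finally, we integrate \eqref{eq:young} for $\mu_n$ over $\{r<|y|<1/r\}$, with
$\zeta=\D h(U)-\ol\mu$. The left-hand side converges to the integral of $h(U|\ol u)$
over this set. Using \eqref{eq:E} and letting $r\to0$, we arrive at
\eqref{eq:entropy}.
\end{proof}

Condition \eqref{eq:H.c} was used only in Step 7. Without it, the proof gives a
relaxed profile with $U(y)\in\conv A^{-1}(a(y))$. We do not know whether this
relaxation is ever necessary. Next we give conditions under which $U$ is continuous.

\begin{proposition}[Regularity]\label{pr:reg}
In Theorem \ref{th:main}, let $A$ be injective. Then $U$ is continuous on
$\R\setminus\{0\}$. We have $U\in C^0(\R;\mfU)$ and $A(U)\in C^1$ in each of the
following cases:
\begin{enumerate}
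\item[(i)] $A(\mfU)=\R^m$;
\item[(ii)] $A$ extends to a continuous, injective, and proper map $\ol\mfU\to\R^m$;
\item[(iii)] $\mfU=\R^m$ and $h(u)=\frac12|u|^2$.
\end{enumerate}
If in addition $A\in C^k$ and $\D A$ is invertible along $U$, then $U\in C^k(\R;\mfU)$.
\end{proposition}

\begin{proof}
The set $\Omega=A(\mfU)$ is open, $A^{-1}$ is continuous on it, and $U=A^{-1}\circ a$ for
$y\ne0$. If $a(0)\in\Omega$, all assertions follow from $2a'=w-yA^{-1}(a)$ and
$w'=A^{-1}(a)$. This settles (i).

Suppose that $a(0)\notin\Omega$. Then $\mu=\D h(U)$ satisfies $|\mu(y)|\to\infty$ for
$y\to0$. Consider the weighted means
\[
 U^r=\frac1{r^2}\int_{-r}^r(r-|y|)\,U\dd y=\frac{W(r)+W(-r)-2W(0)}{r^2},\qquad
 \frac{\mathrm dU^r}{\mathrm dr}=2\,\frac{2a(0)-a(r)-a(-r)}{r^3}.
\]
Call a unit vector $e$ \emph{normal} if $e\cdot(a(0)-b)\ge0$ for all $b\in\Omega$. For
such $e$ the function $r\mapsto e\cdot U^r$ is nondecreasing.

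In case (ii), $U(y)$ has a limit $U_0\in\ol\mfU$ for $y\to0$. Let $e$ be an
accumulation point of $\mu(y)/|\mu(y)|$ for $y\to0$. Monotonicity of $B$ shows that $e$
is normal. Monotonicity of $\D\Phi$ and openness of $\mfU$ give $e\cdot u<e\cdot U_0$
for all $u\in\mfU$. Thus $e\cdot U^r<e\cdot U_0=\lim_{s\to0}e\cdot U^s$, a contradiction.

In case (iii) we have $\mu=U$. Monotonicity gives
$(a(0)-b)\cdot U(y)\ge-o(|U(y)|)$ for $y\to0$, uniformly for $b$ in compact subsets of
$\Omega$. Letting $b$ run through a closed ball in $\Omega$ with center $b_0$ and
radius $2\rho$, we find $(a(0)-b_0)\cdot U(y)\ge\rho|U(y)|$ for small $y$. So for small
$r$ the weighted mean of $|U|$ is at most a constant times $|U^r|$. Consequently
$|U^r|\to\infty$ for $r\to0$, and every accumulation point $e$ of $U^r/|U^r|$ is
normal. Along the corresponding sequence $r\to0$ we have $e\cdot U^r\to+\infty$, which
is again a contradiction.
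\end{proof}

\begin{example}[Population models]
On $\mfU={]0,\infty[}^m$ let $A_i(u)=u_i(a_{i0}+\sum_ja_{ij}u_j)$ with $a_{i0}>0$,
$a_{ij}\ge0$, and $\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_i>0$. As in \cite{CDJ}, the
entropy $h(u)=\sum_i\pi_iu_i(\log u_i-1)$ gives
\[
 \xi\cdot\D^2h\,\D A\,\xi=\sum_i\pi_ia_{i0}\frac{\xi_i^2}{u_i}
 +\frac12\sum_{i,j}\pi_ia_{ij}u_iu_j\Big(\frac{\xi_i}{u_i}+\frac{\xi_j}{u_j}\Big)^2>0\quad\text{for }\xi\ne0 .
\]
The map $A$ is proper on $\ol\mfU$ and preserves each open face, where it has the same
form. So it is injective on $\ol\mfU$, and (ii) holds. Hence any two positive states are
connected by a smooth positive profile.
\end{example}

\section{The monotone case}\label{se:monotone}

We now let $A$ be a maximal monotone graph in $\R^m\times\R^m$. Let $\alpha,\delta\ge0$ be
any constants with
\begin{equation}\label{eq:ad}
 (b-\tilde b)\cdot(u-\tilde u)\ge\max\big\{\alpha|u-\tilde u|^2,\ \delta|b-\tilde b|^2\big\}
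 \quad\text{for all }b\in A(u),\ \tilde b\in A(\tilde u).
\end{equation}
The choice $\alpha=\delta=0$ is always allowed. A continuous monotone map on $\R^m$ is
maximal monotone, so for such maps the next result applies to all $U_\pm$.

\begin{theorem}[Existence and uniqueness]\label{th:monotone}
Let $A$ be maximal monotone, let $b_\pm\in A(U_\pm)$, and assume that
$\frac12(U_-+U_+)$ is an interior point of $\dom A$. Then exactly one profile connects
$U_-$ and $U_+$. With $\Delta_U=|U_+-U_-|$, $\Delta_A=|b_+-b_-|$, and
$Q=(\frac23\Delta_U\Delta_A)^{1/2}$, it satisfies
\begin{subequations}\label{eq:est}
\begin{gather}
 \label{eq:est.a}
 4\alpha\|U'\|_{L^2}^2+\|U-\ol u\|_{L^2}^2\le4Q\Delta_U,\qquad\|v\|_{L^2}^2\le\tfrac83\,Q\Delta_A,\\
 \label{eq:est.b}
 |q(y)|\le Q\,\ee^{-\delta y^2/4},\qquad|U(y)-\ol u(y)|\le\frac{4Q}{|y|}\,\ee^{-\delta y^2/4}\qquad\text{for a.e.\ }y .
\end{gather}
\end{subequations}
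For $\alpha=0$ the term containing $U'$ is omitted.
\end{theorem}

The bound on $q(0)$ is optimal up to the numerical factor, since the heat equation has
$|q(0)|^2=\Delta_U\Delta_A/(4\pi)$. For $\delta=0$ the rate $1/|y|$ is attained by the
Schr\"odinger equation, see \cite[Ex.\,2.1]{MS}. Testing with $v$ and $v'$, as in Step 1
below, goes back to \cite{GM,MS}. Here we compare with the step function $\ol u$ itself,
which eliminates the Lipschitz constant.

\begin{proof}\leavevmode
\STEP{Step 1. Estimates in the regular case:}
Let $(\frac12|\cdot|^2,A)$ be a regular pair and $U$ a solution from Step 4 of the
proof of Theorem \ref{th:main}. Since $v(0)=2q(0)$, identity \eqref{eq:E} gives
\[
 4\alpha\|U'\|_{L^2}^2+\|v'\|_{L^2}^2\le4|q(0)|\Delta_U .
\]
For $\pm y>0$ we obtain from \eqref{eq:pot}
\[
 \Big((a-b_\pm)\cdot v+\frac y4|v|^2\Big)'=(a-b_\pm)\cdot(U-U_\pm)+\frac34|v|^2\ge\frac34|v|^2 .
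\]
Hence $\frac34\|v\|_{L^2}^2\le(b_+-b_-)\cdot v(0)\le2|q(0)|\Delta_A$. We insert both
estimates into $|v(0)|^2\le\|v\|_{L^2}\|v'\|_{L^2}$ and find $|q(0)|\le Q$. This proves
\eqref{eq:est.a}.

For $y>0$ we have $(|q|^2)'=-y\,q\cdot U'\le-\delta y|q|^2$, which gives the flux bound.
Moreover, $v(y)=2y\int_y^\infty q(\eta)\eta^{-2}\dd\eta$ yields
$|v|\le2Q\ee^{-\delta y^2/4}$. Now $yv'=v-2q$ completes \eqref{eq:est.b}.

\STEP{Step 2. Existence:}
Let $A_n=A^{[n]}$ as in \eqref{eq:approx}. These maps satisfy \eqref{eq:ad} with the
constants $\alpha/(1+\alpha/n)$ and $\delta/(1+\delta/n)$. Indeed, mollification
preserves \eqref{eq:ad} by Jensen's inequality. Furthermore, $b\cdot u\ge\alpha|u|^2$
implies $b\cdot(u+\lambda b)\ge\frac\alpha{1+\lambda\alpha}|u+\lambda b|^2$ for
$\lambda>0$, and likewise with the roles of $u$ and $b$ exchanged. For $b\in A(\xi)$
and $\xi_n=\xi+b/n$ we have $A_{1/n}(\xi_n)=b$, and thus $A_n(\xi_n)\to b$.

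Let $U_n$ be a solution for $A_n$ with the limits $U_\pm+b_\pm/n$. It satisfies
\eqref{eq:est} with constants that converge to the stated ones, and
\begin{equation}\label{eq:mono.n}
 \big(a_n(y)-A_n(\xi_n)\big)\cdot\big(U_n(y)-\xi_n\big)\ge0\qquad\text{for all }y\in\R .
\end{equation}
We claim that $a_n(0)$ is bounded. Otherwise $|a_n(0)|\to\infty$ and
$a_n(0)/|a_n(0)|\to e$ along a subsequence. Dividing \eqref{eq:mono.n} by $|a_n(0)|$
and using \eqref{eq:est.b}, we get $e\cdot(\ol u(y)-\xi)\ge-4Q/|y|$ for each $y\ne0$.
Letting $y\to\pm\infty$ gives $e\cdot(U_\pm-\xi)\ge0$ for all $\xi\in\dom A$. This
contradicts the assumption on the midpoint.

Along a subsequence we therefore have $v_n\rightharpoonup v$ in $H^1(\R;\R^m)$ and
$a_n\to a$ locally uniformly. For $U=\ol u+v'$, the relation $2a'=v-yv'$ and the
estimates \eqref{eq:est} persist. Since $v(\pm\infty)=0$ and
$a(y)=a(0)+\int_0^yv\dd\eta-\frac y2v(y)$, we obtain \eqref{eq:weak.b}. From
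\eqref{eq:mono.n} we get $(a-b)\cdot(U-\xi)\ge0$ a.e., simultaneously for all $(\xi,b)$
in a countable dense subset of the graph. Maximality gives $a\in A(U)$ a.e.

\STEP{Step 3. Uniqueness:}
Given two profiles, let $V$, $v$, and $a$ denote the differences of the corresponding
functions. Then $a=V-\frac y2v$ and $a\cdot v'\ge0$ a.e. The locally absolutely
continuous function $J=V\cdot v-\frac y4|v|^2$ satisfies
\[
 J'=\tfrac34|v|^2+a\cdot v'\ge\tfrac34|v|^2 .
\]
It suffices to show $J(+\infty)\le0$. By symmetry we then have $J(-\infty)\ge0$, and
$v\equiv0$ follows. For $y>0$ set
\[
 J_1=\frac Jy-\frac{|V|^2}{2y^2},\qquad J_2=J-\frac{3|V|^2}{2y}=yJ_1-\frac{|V|^2}y .
\]
Differentiation gives $J_1'\ge\frac1y|v-V/y|^2$ and $J_2'\ge-3J_1$. By \eqref{eq:tail}
we have $J_1(+\infty)=0$, so $J_1\le0$ and $J_2$ is nondecreasing. For $y\ge1$ this
implies
\[
 2J(y)\le|V(y)|^2/y\le-J_2(y)\le-J_2(1).
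\]
Thus $J$ is bounded above, which shows $v\in L^2(]1,\infty[)$. Then $|V(y)|^2=o(y)$ by
the Cauchy--Schwarz inequality, and the first inequality above gives $J(+\infty)\le0$.
\end{proof}

\begin{example}[The side conditions for graphs]
(I) The requirement $a=o(|y|)$ is sharp for uniqueness. Let $m=1$, $U_\pm=\pm1$, and let
$A$ be the identity plus the normal cone of $[-1,1]$. For $\lambda>1$ let $U$ be the
function $\lambda\erf(y/2)$ truncated at $\pm1$. Continue $a=U$ beyond the truncation
points by its tangent lines. All these pairs satisfy \eqref{eq:weak.a},
$U(\pm\infty)=\pm1$, and $a=O(|y|)$.

(II) The condition on the midpoint cannot be omitted. Following \cite[\S23]{Roc}, let
$A=\partial f$ with $f(u)=\frac12u_1^2+\max\{|u_1|,1-\sqrt{u_2}\}$ for $u_2\ge0$ and
$f=\infty$ otherwise. Then $(u_1,0)\in\dom A$ if and only if $|u_1|\ge1$. A profile with
$U_\pm=(\pm1,0)$ would have $U_2=v_2'\ge0$, hence $U_2=0$ by \eqref{eq:tail}. Then
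$|a_1|\ge1$, and $a_1$ has the sign of $U_1$ a.e. As both signs occur, $a$ cannot be
continuous.
\end{example}

\section{Diffusion under reaction constraints}\label{se:reaction}

Consider a mass-action network for $i_*$ species with a detailed-balance equilibrium
$c^*\in{]0,\infty[}^{i_*}$. Let $\bbQ\in\R^{m\times i_*}$ be a matrix of rank $m$ whose
kernel is the stoichiometric subspace, and denote its columns by $k_i$. The positive
equilibria are the vectors $c(\mu)=(c_i^*\,\ee^{k_i\cdot\mu})_i$ with $\mu\in\R^m$. Let
$\mathcal E(c^*)$ be the closure of this set, and let $\mfU$ be the interior of the
closed cone $\bbQ\,[0,\infty[^{i_*}$. We use Birch's theorem in the following form, see
\cite[Sec.\,4.2]{Ful} and \cite[Sec.\,3.3]{MPS}: \emph{for every positive $c^*$, the map
$\bbQ:\mathcal E(c^*)\to\ol\mfU$ is a homeomorphism, and it maps $\{c(\mu):\mu\in\R^m\}$
onto $\mfU$.} Its inverse is called $\Psi$.

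With $\bbD=\operatorname{diag}(d_i)$, the constrained profile equation of
\cite[Sec.\,5.1]{MS} reads
\begin{equation}\label{eq:constr}
 \bbQ\Big(\bbD C''+\frac y2\,C'\Big)=0,\qquad C(y)\in\mathcal E(c^*),\qquad C(\pm\infty)=\Psi(U_\pm).
\end{equation}
This is \eqref{eq:profile} for $U=\bbQ C$ and $A=\bbQ\bbD\Psi$.

\begin{theorem}[Profiles for reaction networks]\label{th:network}
For all $d_i>0$ and all $U_\pm\in\ol\mfU$, problem \eqref{eq:constr} has a bounded
solution $C\in H^1_\loc(\R;\R^{i_*})$. If $\frac12(U_-+U_+)\in\mfU$, then $C$ is smooth
and $C_i(y)>0$ for all $i$ and $y$.
\end{theorem}

\begin{proof}
Put $d_*=\min d_i$ and $d^*=\max d_i$. Constants $K$ are uniform for $U_\pm$ in bounded
sets.

\STEP{Step 1. Positive limits:}
The function $\Phi(\mu)=\sum_ic_i(\mu)$ has a positive definite Hessian, and
$\D\Phi=\bbQ c$ maps $\R^m$ onto $\mfU$. So $h=\Phi^*$ satisfies \eqref{eq:H.a}, and $B$
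is the gradient of the convex function $\sum_id_ic_i(\mu)$. Moreover, $A$ is the
composition of the homeomorphisms
$\ol\mfU\to\mathcal E(c^*)\to\mathcal E(\bbD c^*)\to\ol\mfU$. For $U_\pm\in\mfU$,
Theorem \ref{th:main} and Proposition \ref{pr:reg}(ii) thus provide a smooth solution
$C=c(\mu)$ with bounded $\mu$.

\STEP{Step 2. Uniform bounds:}
Let $s_i=C_i\log(C_i/c_i^*)-C_i+c_i^*\ge0$, $s=\sum_is_i$, and $g=\sum_id_is_i\le d^*s$.
Multiplying \eqref{eq:constr} by $\mu$ gives
\[
 g''+\frac y2\,s'=I:=\sum_id_i\frac{(C_i')^2}{C_i},
\]
and $g'=\mu\cdot q=o(|y|)$ by \eqref{eq:pot} and \eqref{eq:tail}. We test with
$\phi=(6d^*+y^2)^{-1/2}$, which satisfies $(y\phi)'=6d^*\phi^3$ and $\phi''\le2\phi^3$.
The result is
\[
 \int_\R\big(\phi I+d^*\phi^3s\big)\dd y\le\tfrac12\big(s(-\infty)+s(+\infty)\big)\le K .
\]
This bounds $\sqrt{C_i}$ in $H^1(]{-1},1[)$, and hence $C$ on $[-1,1]$. For $y\ge1$ the
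function $H=g'/y+s/2+g/y^2$ satisfies $H'=I/y-2g/y^3$, so
\[
 H(y)\le\tfrac12s(+\infty)+2\int_1^\infty g(\eta)\eta^{-3}\dd\eta\le K .
\]
Thus $g'\le y\,(K-g/(2d^*))$, which implies $g\le\max\{g(1),2d^*K\}$ on $[1,\infty[$. The
same holds for $y\le-1$. Altogether, and by \eqref{eq:tail},
\begin{equation}\label{eq:Cbounds}
 \|C\|_{L^\infty}\le K,\qquad\int_\R\frac{|C'|^2}{1+|y|}\dd y\le K,\qquad|v(y)|\le\frac K{|y|}.
\end{equation}

\STEP{Step 3. General limits:}
We approximate $U_\pm\in\ol\mfU$ by points of $\mfU$. By \eqref{eq:Cbounds}, a
subsequence of the solutions converges locally uniformly and weakly in $H^1_\loc$. The
limit $C$ takes values in $\mathcal E(c^*)$, solves the differential equation, and
satisfies \eqref{eq:Cbounds}. From $y(U-\ol u)=v-2\bbQ\bbD C'$ we see that the
right-hand side of
\[
 \big|(|U-\ol u|^2)'\big|\le|y|\,|U-\ol u|^2+|U'|^2/|y|
\]
is integrable over $\{|y|\ge1\}$. So $|U-\ol u|^2$ has limits at $\pm\infty$, and they
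are zero. This gives $C(\pm\infty)=\Psi(U_\pm)$.

\STEP{Step 4. Positivity:}
Suppose $U(y_0)\in\partial\mfU$. Then there is $e\ne0$ with $e\cdot k_i\ge0$ for all $i$
and $e\cdot U(y_0)=0$. The functions $\rho=e\cdot U$, $\beta=e\cdot a$, and
$\omega=e\cdot w$ satisfy
\[
 0\le d_*\rho\le\beta\le d^*\rho,\qquad2\beta'=\omega-y\rho,\qquad\omega'=\rho .
\]
The $C^1$ function $\beta$ attains its minimum $0$ at $y_0$, so $\omega(y_0)=0$.
Gronwall's lemma for $|\beta|+|\omega|$ gives $\rho\equiv0$. Hence $e\cdot U_\pm=0$, and
the midpoint lies in $\partial\mfU$. If the midpoint lies in $\mfU$, then $U$ therefore
takes values in $\mfU$, where $A$ is a diffeomorphism and $\Psi$ is smooth and positive.
\end{proof}

\begin{example}[One reaction for three species]
For $X_1+X_2\rightleftharpoons X_3$ we have $u=(c_1+c_3,c_2+c_3)$ and
$\mfU={]0,\infty[}^2$. In \cite[Sec.\,5.5]{MS} nonnegative profiles are found if
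$3-\sqrt8<d_j/d_3<3+\sqrt8$ for $j=1,2$ and $|U_+-U_-|$ is small compared with the
distance of $U_\pm$ from $\partial\mfU$. Neither condition is needed for existence. It is
also asked there whether $C(-\infty)=(1,0,0)$ can be connected to
$C(+\infty)=(0,1,0)$. The midpoint of $U_\pm$ is $(\frac12,\frac12)\in\mfU$. So for all
$d_1,d_2,d_3>0$ there is a smooth connecting profile, and all three species are present
at every $y\in\R$.
\end{example}

\section{Parabolic systems without profiles}\label{se:counter}

The system $\dot u=(A(u))_{xx}$ is parabolic if all eigenvalues of $\D A(u)$ have
positive real part. Such a system need not have a convex entropy, see \cite{CJZ}. We
show that it need not have profiles either. Both examples extend to larger $m$ by adding
uncoupled heat equations.

\subsection{Three uniformly parabolic equations}

In dimension three, an average of stable companion matrices can be unstable. Related
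effects are known from piecewise linear systems \cite{CFPT} and from the Markus--Yamabe
problem \cite{CEGHM}. We use this to make $A$ act like a backward diffusion at large
amplitudes.

\begin{theorem}\label{th:counter3}
There is a real-analytic, globally Lipschitz map $A:\R^3\to\R^3$ such that each
$\D A(u)$ has three distinct real eigenvalues in $[1,\infty[$, and such that for some
$\ell\in\mathbb C^3\setminus\{0\}$ no profile exists whenever $|\ell^\top(U_+-U_-)|>1$.
\end{theorem}

\begin{proof}
Let $p(s)=1+N\cos^{2n}s$, and let $\langle\cdot\rangle$ denote the mean over a period.
Since $\langle\cos^{2n}\rangle\sim(\pi n)^{-1/2}$, we can choose first $n$ and then $N$ so
large that $\langle p^3\rangle>11\langle p\rangle\langle p^2\rangle$. Define
\[
 A(u)=\big(F_1(u_1)+u_2,\ -F_2(u_1)+u_3,\ F_3(u_1)\big)\quad\text{with }
 F_1'=6p,\ F_2'=11p^2,\ F_3'=6p^3 .
\]
The characteristic polynomial of $\D A$ is $\lambda^3-F_1'\lambda^2+F_2'\lambda-F_3'$,
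with the roots $p$, $2p$, and $3p$.

Let $M=\langle\D A\rangle$, so that $A(u)-Mu$ is bounded. The characteristic polynomial
of $M$ is $\lambda^3-\gamma_1\lambda^2+\gamma_2\lambda-\gamma_3$ with
$\gamma_j=\langle F_j'\rangle$. Its value at $\gamma_1$ is
$\gamma_1\gamma_2-\gamma_3<0$, so it has a real root larger than the trace $\gamma_1$.
Hence $M$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda<0$. Let
$\ell^\top M=\lambda\ell^\top$ with $\ell\ne0$, and put
$K=\sup_u|\ell^\top(A(u)-\lambda u)|<\infty$.

For $\phi(y)=\int_0^\infty\ee^{\lambda k^2}\sin(ky)\dd k$, integration by parts gives
$y\phi=1+2\lambda\phi'$ and $|\phi'|+|\phi''|=O(y^{-2})$. By \eqref{eq:pot}, every
profile satisfies
\[
 \big(\tfrac12\phi\,w-\phi'a\big)'=\tfrac12(y\phi)'\,U-\phi''a=\phi''\,(\lambda U-a).
\]
By \eqref{eq:weak.b}, the function $\frac12\phi\,w-\phi'a$ tends to $\frac12U_\pm$ for
$y\to\pm\infty$. We conclude that $|\ell^\top(U_+-U_-)|\le2K\|\phi''\|_{L^1}$, and it
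remains to rescale $\ell$.
\end{proof}

\subsection{Two equations with an entropy of insufficient growth}

With $p(z)=\log(1+\ee^z)$ we define on $\mfU=\R^2$
\begin{equation}\label{eq:A2}
 A(s,z)=\Big(s,\ 2p(z)-\sqrt{s^2+p(z)^2}\Big),\qquad h(s,z)=\frac{s^2}2+\int_0^zp(\zeta)\dd\zeta .
\end{equation}
The map $A$ is smooth, injective, and globally Lipschitz, and $\D A$ is triangular with
positive eigenvalues. In the variables $\D h=(s,p)$, the Jacobian of $A$ is triangular
with diagonal entries at least $1$ and an off-diagonal entry in $[-1,1]$. So its
symmetric part is positive definite. Thus all conditions in \eqref{eq:H} hold, except
that $\D h(\mfU)$ is only a half-plane.

\begin{theorem}\label{th:counter2}
For $A$ as in \eqref{eq:A2} and all sufficiently negative $Z$, there is no profile with
$U_\pm=(\pm1,Z)$.
\end{theorem}

\begin{proof}
Let $U=(s,z)$ be a profile. The first equation gives $s(y)=\erf(y/2)$. From now on $V$
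and $a$ denote the second components. By \eqref{eq:pot} and \eqref{eq:tail} we have
$V\in W^{2,1}_\loc(\R)$, $V=o(|y|)$, and $V''=z-Z$. Since $0<p(z)\le\ee^z$,
\begin{equation}\label{eq:sub}
 -|s|\le a=V-\tfrac y2V'\le2\ee^{Z+V''}-|s|\qquad\text{a.e.}
\end{equation}
In particular $V(0)=a(0)\ge0$.

Fix an even function $\omega$, smooth on $\R\setminus\{0\}$, with
$\omega=-|y|-|y|^{3/2}$ for $|y|\le1$ and $\omega=|y|$ for $|y|\ge2$. Choose
$\varepsilon>0$ so small that $\varepsilon(\omega-\frac y2\omega')\ge-|s|/2$ for $y\ne0$.
Since $\omega''=-\frac34|y|^{-1/2}$ near $0$, the function
$\ee^{\varepsilon\omega''}/|s|$ is bounded. So for all sufficiently negative $Z$ we have
$2\ee^{Z+\varepsilon\omega''}<|s|/2$ for $y\ne0$.

The function $V-\varepsilon\omega$ tends to $-\infty$ for $|y|\to\infty$, and hence it
attains a nonnegative maximum at some $y_0$. We have $y_0\ne0$, because $V\in C^1$ and
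$-\omega$ has a convex corner at $0$. At $y_0$ we find
\[
 a\ge\varepsilon\big(\omega-\tfrac y2\omega'\big)\ge-|s|/2>2\ee^{Z+\varepsilon\omega''}-|s| .
\]
By continuity, $a>2\ee^{Z+\varepsilon\omega''}-|s|$ holds near $y_0$. There
\eqref{eq:sub} gives $V''>\varepsilon\omega''$ a.e., which is impossible near a maximum
of $V-\varepsilon\omega$.
\end{proof}

In \eqref{eq:A2} one eigenvalue of $\D A$ tends to $0$ for $z\to-\infty$. It remains open
whether two uniformly parabolic equations with globally Lipschitz $A$ always have a
profile. We also make no claim about uniqueness outside the monotone case.

\end{document}
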